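# A Last-Exit Proof of the Correctness of Geometric Model Checking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric model checking evaluates a spatial formula on a polyhedron by evaluating it on the finite face poset of a triangulation. Its correctness is a theorem of Bezhanishvili, Ciancia, Gabelaia, Grilletti, Latella and Massink: a point and its cell satisfy the same formulas of SLCS, a modal logic with reachability. The difficulty lies in turning an arbitrary continuous path into a finite sequence of faces. We do this by one greedy rule: choose a closed simplex in which the path is about to travel, and jump to the last time the path lies in it. The theorem then follows directly from the definitions, with no piecewise linear approximation, no topology on the poset and no connectedness argument. Finally, we recover the logical characterisation of simplicial bisimilarity.

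## 1. Introduction and Related Work

Many questions about images and meshes ask whether one region can be reached through another. Spatial model checking answers such questions by evaluating formulas at every point of a space. The approach descends from the topological reading of modal logic by McKinsey and Tarski [McKT44], and was developed for discrete spaces around the *Spatial Logic of Closure Spaces*, SLCS [CLLM16].

Bezhanishvili et al. [BCG+22] carried this logic over to polyhedra. Their central result, Theorem 4.4 of that paper, says that a polyhedral model $\mathcal X$ agrees on all formulas with a finite Kripke model $\mathcal M(\mathcal X)$ built from its faces. Their model checker PolyLogicA rests on this theorem. The delicate case is reachability, since a continuous path may change cell infinitely often. Two proofs deal with this in different ways.

The original proof *straightens the path*. A first induction on formulas shows that truth is constant on cells. An induction on the number of cells shows that connected unions of cells are piecewise linearly connected. This yields piecewise linear witnesses, which are then cut into pieces lying in single cells [BCG+22, Lemmas 3.6, 3.10, 3.11, 3.13]. A second induction on formulas gives the theorem.

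The simplest earlier proof that we know, and the closest to ours, is due to Bezhanishvili, Bussi, Ciancia, Fernández-Duque and Gabelaia [BBC+24, Section 3]. It *projects the path*, in the following steps:

1. The face poset is given the Alexandroff topology, and reachability is interpreted there by continuous paths.
2. The map from points to faces is shown to be continuous.
3. The inner part of a projected path is shown to be a connected subspace whose closure contains the endpoints.
4. A lemma quoted from [BG11] provides zigzags inside connected subspaces of Alexandroff spaces.
5. These zigzags are arranged into alternating up-down paths.

In the present paper we *sample the path* at the times when it leaves certain closed simplexes for good. No simplex can be left for good twice, so there are finitely many samples. Consecutive samples share a simplex, so the samples and these simplexes already form the required sequence of faces. This construction takes one paragraph and replaces all five steps above. It also needs no separate treatment of the endpoints.

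The contributions are thus:

- a direct passage from continuous paths to paths of faces (Lemma 4.4);
- a self-contained proof of the full theorem of [BCG+22], by a single induction on formulas (Theorem 4.6);
- a derivation, from these two results, of the characterisation of simplicial bisimilarity given in [BCG+22] (Theorem 5.2).

The theorems are not new. What is new, to our knowledge, is the sampling proof. The easy converse, which joins points of successive cells by segments, is the argument of [BCG+22, BBC+24].

**Further related work.** Without reachability, the link between polyhedra and face posets was studied in [BMMP18]. The correspondence with reachability underlies work on bisimilarity and minimisation [CGL+23, BBC+26a], and the piecewise linear lemmas of [BCG+22] are used again in [BBC+26b]. Jumping to a last visit is an old device, familiar from the loop erasure of walks [Law80]; we apply it to closed simplexes in place of vertices. Gagarin and Fernández-Duque [GF26] use extremal times along a path for another purpose, the soundness of reachability axioms in topological spaces.

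**Outline.** Section 2 fixes the geometric notions and Section 3 recalls the logic. Section 4 states the main theorem and explains the construction. Section 5 treats bisimilarity and Section 6 concludes. All proofs are in Appendix A, and none relies on a cited result. Its first three proofs make up the whole proof of the main theorem.

## 2. Background

The material of this section is standard; see [Mau80, Chapter 2].

**Definition 2.1 (Simplex).** A *simplex* $\sigma$ is the convex hull of affinely independent points $v_0,\dots,v_d\in\mathbb R^m$, with $d\ge 0$, called its *vertices*. Each point of $\sigma$ can be written uniquely as $\sum_i\lambda_iv_i$ with $\lambda_i\geq0$ and $\sum_i\lambda_i=1$. The $\lambda_i$ are its *barycentric coordinates*. The *cell* $\widetilde\sigma$ consists of the points whose coordinates are all positive. A simplex $\tau$ is a *face* of $\sigma$, written $\tau\preceq\sigma$, if its vertices are among those of $\sigma$.

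Simplexes are compact, cells are non-empty, and $\preceq$ is a partial order. We leave out the empty simplex, which contributes no cell.

**Definition 2.2 (Simplicial complex).** A *simplicial complex* $K$ is a finite set of simplexes, closed under taking faces, in which any two members are disjoint or intersect in a common face. Its *polyhedron* $|K|$ is the union of its members, with the topology inherited from $\mathbb R^m$.

From now on we fix $K$ and put $P=|K|$. We need two textbook facts.

**Lemma 2.3.**
1. *Each $x\in P$ lies in the cell of exactly one simplex $c(x)\in K$. For $\alpha\in K$, we have $x\in\alpha$ if and only if $c(x)\preceq\alpha$.*
2. *If $x\in\alpha$ and $y\in\widetilde\alpha$, then $(1-t)x+ty\in\widetilde\alpha$ for all $t\in(0,1]$. In particular, the closure of $\widetilde\alpha$ is $\alpha$.*

We call $c(x)$ the *carrier* of $x$. For $A\subseteq K$, the set $c^{-1}(A)$ is the union of the cells of the members of $A$.

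**Definition 2.4 (Path).** A *path from $x$ to $y$* is a continuous map $\pi:[0,1]\to P$ with $\pi(0)=x$ and $\pi(1)=y$. It goes *through* $S\subseteq P$ if $\pi((0,1))\subseteq S$.

## 3. SLCS on Polyhedral Models

The definitions in this section and the next are those of [BCG+22].

**Definition 3.1 (Syntax).** Given a set $\mathrm{AP}$ of atomic propositions, the formulas of SLCS are
$$\phi::=\top\mid p\mid\neg\phi\mid\phi\wedge\phi\mid\Box\phi\mid\gamma(\phi,\phi)\qquad(p\in \mathrm{AP}).$$

**Definition 3.2 (Model).** A *polyhedral model* is a triple $\mathcal X=\langle P,K,V\rangle$, where $V$ assigns to each $p\in\mathrm{AP}$ a union of cells of $K$.

**Definition 3.3 (Semantics).** We write $[\![\phi]\!]$ for the set of points satisfying $\phi$. The Boolean clauses are the usual ones, and:

- $\mathcal X,x\models p$ iff $x\in V(p)$;
- $\mathcal X,x\models\Box\phi$ iff $x$ is in the interior of $[\![\phi]\!]$ relative to $P$;
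- $\mathcal X,x\models\gamma(\phi,\psi)$ iff there is a path from $x$ through $[\![\phi]\!]$ to a point of $[\![\psi]\!]$.

A path as in the last clause is called a *witness*. Its endpoints need not satisfy $\phi$, and nothing beyond continuity is assumed of it.

## 4. Geometric Model Checking

We now define the finite model and state its agreement with $\mathcal X$. In [BCG+22] the states are the cells. We name each cell by its simplex, which Lemma 2.3(1) allows.

**Definition 4.1 (Kripke model).** The model $\mathcal M(\mathcal X)$ has $K$ as its set of states and $\preceq$ as its accessibility relation. An atom $p$ holds at $\sigma$ iff $\widetilde\sigma\subseteq V(p)$.

**Definition 4.2 (±-path).** A *±-path from $\sigma_0$ to $\sigma_k$* is a sequence $\sigma_0,\dots,\sigma_k$ in $K$, with $k\ge2$, such that consecutive terms are comparable, $\sigma_0\preceq\sigma_1$ and $\sigma_{k-1}\succeq\sigma_k$. It goes *through* $A\subseteq K$ if $\sigma_1,\dots,\sigma_{k-1}\in A$.

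**Definition 4.3 (Semantics on $\mathcal M(\mathcal X)$).** The Boolean clauses are the usual ones, and:

- $\mathcal M(\mathcal X),\sigma\models\Box\phi$ iff every $\alpha\succeq\sigma$ satisfies $\phi$;
- $\mathcal M(\mathcal X),\sigma\models\gamma(\phi,\psi)$ iff there is a ±-path from $\sigma$, through the states satisfying $\phi$, to a state satisfying $\psi$.

The two notions of path are compared by a lemma that mentions no formulas.

**Lemma 4.4.** *Let $A\subseteq K$ and $x,y\in P$. There is a path from $x$ to $y$ through $c^{-1}(A)$ if and only if there is a ±-path from $c(x)$ to $c(y)$ through $A$. In that case the path can be chosen to consist of finitely many segments, each lying in one cell apart from its endpoints.*

From left to right, we repeatedly choose a simplex of $A$ that the path visits immediately after the current time, and advance to the last time the path lies in that simplex. We use the closed simplex, rather than its cell, so that this last time exists. The boundary of the simplex may contain points outside $c^{-1}(A)$. This does no harm, because every sample is a point of the given path.

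**Example 4.5.** Let $e$ be the edge from $u=(0,0)$ to $(1,0)$. Let $\alpha$ and $\beta$ be the triangles on $e$ with third vertices $(0,1)$ and $(0,-1)$, and let $A=\{e,\alpha,\beta\}$. The path
$$\pi(0)=u,\qquad \pi(t)=\Big(\tfrac t2,\ \tfrac t4\sin\tfrac1t\Big)\quad(0<t\le 1)$$
goes through $c^{-1}(A)$ and crosses $e$ infinitely often. At time $0$ we may choose $\beta$. The last visit to $\beta$ is at the largest zero of $\sin(1/t)$, where the carrier is $e$. We then choose $\alpha$, whose last visit is at time $1$. Two jumps give the ±-path $u\preceq\beta\succeq e\preceq\alpha\succeq\alpha$.

The main theorem follows from Lemma 4.4 by induction on formulas.

**Theorem 4.6** ([BCG+22, Theorem 4.4]). *For every polyhedral model $\mathcal X$, point $x\in P$ and formula $\phi$,*
$$\mathcal X,x\models\phi\iff\mathcal M(\mathcal X),c(x)\models\phi .$$

In particular, truth is constant on cells and every witness can be replaced by a piecewise linear one. These facts were preliminary steps in [BCG+22]; here they are consequences.

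## 5. Simplicial Bisimilarity

This section is not needed for Theorem 4.6. It shows that the other characterisation theorem of [BCG+22] can also be reached without the preliminary lemmas of that paper.

Write $x\equiv y$ if $x$ and $y$ satisfy the same formulas. A path $\pi$ is *simplicial* if there are times $0=s_0<\dots<s_k=1$ such that each set $\pi((s_{i-1},s_i))$ lies in one cell.

**Definition 5.1 (Simplicial bisimulation).** A relation $\sim$ on $P$ is a *simplicial bisimulation* if, whenever $x\sim y$:

1. $x$ and $y$ satisfy the same atoms;
2. for each simplicial path $\pi$ from $x$ there is a simplicial path $\pi'$ from $y$ with $\pi(t)\sim\pi'(t)$ for all $t$;
3. for each simplicial path $\pi'$ from $y$ there is a simplicial path $\pi$ from $x$ with $\pi(t)\sim\pi'(t)$ for all $t$.

**Theorem 5.2** ([BCG+22, Section 6]). *The relation $\equiv$ is the largest simplicial bisimulation.*

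The matching of paths by characteristic formulas in our proof is that of [BCG+22]. The geometric input now comes from Section 4.

## 6. Conclusions and Future Work

The agreement between a polyhedral model and its face poset comes down to two constructions. Sampling a path at last exits gives a ±-path, and joining points of successive cells by segments gives a path back. The first uses only continuity, the finiteness of $K$, the closedness of simplexes and Lemma 2.3(1). The second uses only Lemma 2.3(2). Since so little topology is involved, the argument could be a convenient starting point for a machine-checked correctness proof of a geometric model checker.

## Appendix A. Proofs

**Lemma 2.3.** *(1) Each $x\in P$ lies in the cell of exactly one $c(x)\in K$, and $x\in\alpha$ iff $c(x)\preceq\alpha$. (2) If $x\in\alpha$ and $y\in\widetilde\alpha$, then $(1-t)x+ty\in\widetilde\alpha$ for $t\in(0,1]$, and the closure of $\widetilde\alpha$ is $\alpha$.*

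*Proof.* (1) Take a simplex of $K$ containing $x$ and discard the vertices at which $x$ has coordinate $0$. This gives $\sigma\in K$ with $x\in\widetilde\sigma$. For any such $\sigma$, clearly $\sigma\preceq\alpha$ implies $x\in\alpha$. Conversely, if $x\in\alpha$, then $\sigma\cap\alpha$ is a common face containing $x$. No proper face of $\sigma$ meets $\widetilde\sigma$, so $\sigma=\sigma\cap\alpha\preceq\alpha$. Thus $\sigma$ is the least simplex of $K$ containing $x$, and is unique.

(2) The coordinates of $x$ are non-negative and those of $y$ are positive, so those of $(1-t)x+ty$ are positive. Letting $t\to0$ shows that $\widetilde\alpha$ is dense in the closed set $\alpha$. ∎

**Lemma 4.4.** *There is a path from $x$ to $y$ through $c^{-1}(A)$ iff there is a ±-path from $c(x)$ to $c(y)$ through $A$. The path can be chosen to consist of finitely many segments, each lying in one cell apart from its endpoints.*

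*Proof.* ($\Rightarrow$) Let $\pi$ be such a path. Put $t_0=0$ and suppose that $t_i<1$ has been defined. The finitely many simplexes of $A$ cover $\pi((t_i,1))$, so one of them, $\alpha_i$, is visited at times $t>t_i$ arbitrarily close to $t_i$. The set $\pi^{-1}(\alpha_i)$ is closed, so it contains $t_i$ and has a largest element $t_{i+1}>t_i$. The path never returns to $\alpha_i$ after $t_{i+1}$, so no simplex is chosen twice, and hence $t_n=1$ for some $n\ge1$. As $\pi(t_i)$ and $\pi(t_{i+1})$ both lie in $\alpha_i$, Lemma 2.3(1) gives
$$c(x)\preceq\alpha_0\succeq c(\pi(t_1))\preceq\alpha_1\succeq\cdots\preceq\alpha_{n-1}\succeq c(y).$$
This ±-path goes through $A$, because each $\alpha_i\in A$, and $0<t_i<1$ for $0<i<n$.

($\Leftarrow$) Given a ±-path $\sigma_0,\dots,\sigma_k$, choose points $x_i\in\widetilde\sigma_i$ with $x_0=x$ and $x_k=y$, and join consecutive points by (possibly constant) segments. The corners $x_1,\dots,x_{k-1}$ lie in $c^{-1}(A)$. By Lemma 2.3(2), the segment from $x_{i-1}$ to $x_i$ lies, apart from its endpoints, in the cell of the larger of $\sigma_{i-1}$ and $\sigma_i$. Since $\sigma_0\preceq\sigma_1$ and $\sigma_{k-1}\succeq\sigma_k$, that simplex is among $\sigma_1,\dots,\sigma_{k-1}$, so it belongs to $A$. ∎

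**Theorem 4.6.** *For all $x\in P$ and all $\phi$, we have $\mathcal X,x\models\phi$ iff $\mathcal M(\mathcal X),c(x)\models\phi$.*

*Proof.* We use induction on the formula. For atoms the claim holds because $V(p)$ is a union of cells, and the Boolean cases are immediate. Let $A$ and $B$ be the sets of states satisfying $\phi$ and $\psi$. By the induction hypothesis, $[\![\phi]\!]=c^{-1}(A)$ and $[\![\psi]\!]=c^{-1}(B)$.

**Case $\Box\phi$.** The complement of $[\![\phi]\!]$ is the finite union $\bigcup_{\alpha\notin A}\widetilde\alpha$, whose closure is $\bigcup_{\alpha\notin A}\alpha$ by Lemma 2.3(2). So $x$ is interior to $[\![\phi]\!]$ iff every simplex containing $x$ belongs to $A$. By Lemma 2.3(1), this says that every $\alpha\succeq c(x)$ belongs to $A$.

**Case $\gamma(\phi,\psi)$.** By Lemma 4.4, $x$ satisfies $\gamma(\phi,\psi)$ iff there is a ±-path through $A$ from $c(x)$ to $c(y)$ for some $y\in c^{-1}(B)$. Cells are non-empty, so $c(y)$ ranges over all of $B$. This is the clause for $\gamma$ in $\mathcal M(\mathcal X)$. ∎

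This completes the proof of the main theorem. It remains to prove the result of Section 5.

**Theorem 5.2.** *The relation $\equiv$ is the largest simplicial bisimulation.*

*Proof.* We first draw three consequences from Section 4.

(i) *A point satisfying $\gamma(\phi,\psi)$ has a simplicial witness.* By Theorem 4.6, $[\![\phi]\!]$ has the form $c^{-1}(A)$, so the last part of Lemma 4.4 applies.

(ii) *The formulas $\Box\phi$ and $\neg\gamma(\neg\phi,\top)$ are equivalent.* A ±-path from $\sigma$ through a set $A$ exists iff $\sigma\preceq\alpha$ for some $\alpha\in A$; for the converse implication, take $\sigma,\alpha,\alpha$. So the formulas agree on $\mathcal M(\mathcal X)$, and hence on $\mathcal X$ by Theorem 4.6.

(iii) *Each $\equiv$-class is defined by a formula.* By Theorem 4.6, each cell lies in one class, so there are finitely many classes. Given a class, choose for each other class a formula true on the former and false on the latter, and take the conjunction.

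Let $\sim$ be a simplicial bisimulation. We show by induction on formulas that related points agree. By (ii), we may assume that $\Box$ does not occur. Atoms and Boolean connectives are immediate. If $x\sim y$ and $x$ satisfies $\gamma(\phi,\psi)$, take a simplicial witness by (i) and match it by clause 2. By the induction hypothesis, the matching path is a witness for $y$. Clause 3 gives the converse. Hence $\sim$ is contained in $\equiv$.

Finally, $\equiv$ satisfies clause 1 and is symmetric, so it suffices to check clause 2. Let $x\equiv y$, and let $\pi$ be a simplicial path from $x$ with times $s_0<\dots<s_k$. Put $\pi'(0)=y$, and suppose that $\pi'$ is defined on $[0,s_{i-1}]$ with $\pi(t)\equiv\pi'(t)$ there. By (iii), let $\chi$ define the class containing $\pi((s_{i-1},s_i))$, and let $\chi'$ define the class of $\pi(s_i)$. Then $\pi(s_{i-1})$ satisfies $\gamma(\chi,\chi')$, and therefore so does $\pi'(s_{i-1})$. Extend $\pi'$ by a simplicial witness, rescaled to $[s_{i-1},s_i]$. By the choice of $\chi$ and $\chi'$, we have $\pi(t)\equiv\pi'(t)$ on this interval too. After $k$ steps, $\pi'$ is the required simplicial path. ∎
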